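\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\calclayout

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}

\begin{document}
\title{Koszulity for stratified categories over arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the posets over which every standard Koszul highest weight category is Koszul: they are those in which no infinite ascending sequence has an upper bound.
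Over these posets the implication holds for all $\eps$-stratified categories, with no other finiteness assumption.
If the standard objects are degreewise finite dimensional, it holds over every poset.
This extends a theorem of Heidersdorf, Nehme and Stroppel.
We also prove a sharp regularity bound, and characterize standard Koszulity by a stratification of the Koszul dual.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Koszul algebras}
Let $A$ be a positively graded algebra with semisimple degree zero part. It is Koszul if its simple modules have linear projective resolutions, so that the $n$-th term is generated in degree $n$, see \cite{Priddy}, \cite{BGS}. In a highest weight category it is often the standard objects whose resolutions can be written down. One calls the category \emph{standard Koszul} if these resolutions, and the injective resolutions of the costandard objects, are linear.

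\'Agoston, Dlab and Luk\'acs \cite{ADL03} proved that standard Koszul quasi-hereditary algebras are Koszul and have quasi-hereditary Koszul duals. Versions for standardly stratified algebras with finitely many simple modules are in \cite{ADL05}, \cite{LM17}, \cite{LM18}, see also \cite{Maz}. Heidersdorf, Nehme and Stroppel \cite{HNS} proved that standard Koszulity implies Koszulity for the upper finite and the essentially finite highest weight categories of \cite{BS}.

The proof in \cite{HNS} uses three restrictions. The poset is upper finite or interval finite, only finitely many arrows leave each vertex of the quiver, and the strata are simple. We show that the third can be dropped, together with either one of the first two. The first two cannot both be dropped, and we find the exact boundary.

\subsection*{The main result}
We consider graded modules over a locally unital algebra $A$ whose simple modules $L(i)$, $i\in I$, are assigned weights in a poset $\Lambda$. As in \cite{ADL98} and \cite{BS}, a function $\eps\colon\Lambda\to\{\pm\}$ decides at each weight whether standard objects are paired with proper costandard objects, or proper standard objects with costandard objects. We write $S(i)$ for the resulting $\eps$-standard modules, and $S'(i)$ for the right modules dual to the $\eps$-costandard modules. Our definition of \emph{$\eps$-stratified} (Definition~\ref{def:strat}) imposes no finiteness on $\Lambda$, on the strata or on the graded pieces of $A$. It includes the highest weight categories of \cite{HNS}.

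\begin{thm}\label{main}
For a poset $\Lambda$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No infinite sequence $\nu_0<\nu_1<\cdots$ in $\Lambda$ has an upper bound.
\item For every $\eps$, every standard Koszul $\eps$-stratified algebra with poset $\Lambda$ is Koszul.
\item Every standard Koszul highest weight algebra with poset $\Lambda$ which has a duality, and whose indecomposable projectives have finite standard flags, is Koszul.
\end{enumerate}
Moreover, over any poset, a standard Koszul $\eps$-stratified algebra is Koszul if the graded pieces of all $S(i)$ are finite dimensional.
\end{thm}

Condition (a) says that $\Lambda$ does not contain the ordinal $\omega+1$. It holds for upper finite, lower finite and interval finite posets. The positive statements follow from a bound which does not assume linearity. Write $\reg M$ for the largest amount by which a generator of the $n$-th term of the minimal resolution of $M$ exceeds degree $n$.

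\begin{thm}\label{reg}
Let $A$ be $\eps$-stratified. Suppose that $\Lambda$ satisfies \textup{(a)} or that the graded pieces of all $S(l)$ are finite dimensional. Then for all $i\in I$,
\[
\reg L(i)\leq\sup_{l\in I}\big(\reg S(l)+\reg S'(l)\big).
\]
\end{thm}

Equality occurs for all finite values of the two regularities (Example~\ref{ex:sharp}). Our last result identifies what standard Koszulity adds to Koszulity. We say that $A$ is of \emph{finite type} if the graded pieces of its indecomposable projective left modules are finite dimensional.

\begin{thm}\label{dual}
Let $A$ be an $\eps$-stratified algebra of finite type over any poset $\Lambda$. Then $A$ is standard Koszul if and only if it is Koszul and its Koszul dual $E$ is $(-\eps)$-stratified for $\Lambda^{\op}$. In this case $E$ is standard Koszul, and it is a highest weight algebra if $A$ is one.
\end{thm}

As in \cite{ADL03} and \cite{HNS}, we remove one minimal weight at a time. We do so inside the bar complex, where the limit steps are unions of subcomplexes. The resulting product formula for extensions goes back, for finite highest weight categories, to Cline, Parshall and Scott \cite{CPS}.

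\subsection*{Applications}
By Theorem~\ref{dual}, Koszul duality is an involution on standard Koszul algebras of finite type, and it exchanges upper finite and lower finite posets. For the algebras treated in \cite{HNS}, such as the Khovanov algebras and the algebras of the Deligne categories, this equips the Koszul dual with a standard Koszul highest weight structure. Corollary~\ref{cor:ext} computes the extensions between simple modules from the resolutions of the standard modules.

In Sections~\ref{sec:def} and~\ref{sec:ex} we build two highest weight algebras with duality from the zigzag algebra of a half-line. The first has poset $\omega+1$ and is standard Koszul but not Koszul. The second is upper finite and essentially finite, and it is Koszul but not standard Koszul. Thus the condition on $E$ in Theorem~\ref{dual} is not automatic, even in the setting of \cite{HNS} with a duality. Small examples show that neither the pairing of the two families of modules nor the stratification can be omitted from Theorem~\ref{main}.

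\subsection*{Outlook}
We use finite type in Theorem~\ref{dual} to form the dual algebra. Without it one should work with the dual coalgebra, which we do not pursue here.

\section{Koszul algebras and stratified categories}

Fix a field $\kk$. Throughout, $A=\bigoplus_{d\geq0}A_d$ is a graded algebra with orthogonal idempotents $e_i$, $i\in I$, such that $A_0=\bigoplus_i\kk e_i$ and $A=\bigoplus_{i,j}e_jAe_i$. Over an algebraically closed field, the algebras of \cite{HNS} have this form up to Morita equivalence. Put $A_+=\bigoplus_{d>0}A_d$. Unadorned tensor products are over $A_0$, and dimensions are cardinal numbers.

Modules are graded and satisfy $M=\bigoplus_ie_iM$. Apart from the duals $N^\circledast$ below and their resolutions, they live in degrees $\geq0$. We set $M\sh{k}_d=M_{d-k}$. Let $P(i)=Ae_i$, with top $L(i)$. A prime denotes the corresponding right module, for instance $P'(i)=e_iA$.

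For a right module $N$ and a left module $M$ put
\[
\beta_{n,d}(N,M)=\dim\Tor^A_n(N,M)_d .
\]
By the graded Nakayama lemma $M$ has a minimal projective resolution, unique up to isomorphism. Its $n$-th term contains $\beta_{n,d}(L'(j),M)$ copies of $P(j)\sh d$, and this number is zero for $d<n$. Define
\[
\reg M=\sup\{d-n\mid\Tor_n^A(A_0,M)_d\neq0\},
\]
and similarly for right modules. A nonzero module has a linear projective resolution if and only if its regularity is $0$. The algebra $A$ is \emph{Koszul} if $\reg L(i)=0$ for all $i$.

The dual $N^\circledast=\bigoplus_{i,d}(N_de_i)^*$, with the degrees negated, is a left module with
\[
\Ext^n_A(M,N^\circledast\sh d)\cong\big(\Tor_n^A(N,M)_d\big)^*.
\]
So $N^\circledast$ has a linear injective resolution, with $n$-th term cogenerated in degree $-n$, if and only if $N$ has a linear projective resolution. We therefore work with right modules in place of costandard modules.

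Fix a poset $\Lambda$ and maps $\rho\colon I\to\Lambda$ and $\eps\colon\Lambda\to\{\pm\}$. Nonzero vectors in $e_iM$ or $Ne_i$ have \emph{weight} $\rho(i)$.

\begin{defi}
The \emph{standard module} $\Delta(i)$ is the largest quotient of $P(i)$ whose weights are $\leq\rho(i)$. The \emph{proper standard module} $\bD(i)$ is the largest quotient whose weights in positive degrees are $<\rho(i)$. Put
\[
\big(S(i),S'(i)\big)=\begin{cases}\big(\Delta(i),\bD'(i)\big)&\text{if }\eps(\rho(i))=+,\\
\big(\bD(i),\Delta'(i)\big)&\text{if }\eps(\rho(i))=-.\end{cases}
\]
Let $\Omega(i)$ and $\Omega'(i)$ be the kernels of $P(i)\to S(i)$ and $P'(i)\to S'(i)$.
\end{defi}

The space $S'(j)\otimes_AS(i)$ is a quotient of both $e_jS(i)$ and $S'(j)e_i$. It can thus be nonzero only if $\rho(i)=\rho(j)$, and then one of the two modules is proper. Hence it is zero for $i\neq j$, and it is $\kk$ in degree $0$ for $i=j$.

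\begin{defi}\label{def:strat}
The algebra $A$ is \emph{$\eps$-stratified} if $\Tor_n^A(S'(j),S(i))=0$ for all $i,j\in I$ and $n>0$. It is then \emph{standard Koszul} if all $S(i)$ and $S'(i)$ have linear projective resolutions. It is a \emph{highest weight algebra} if it is $\eps$-stratified, $\rho$ is bijective and $\Delta(i)=\bD(i)$ for all $i$. A \emph{duality} is a degree preserving anti-involution of $A$ fixing every $e_i$.
\end{defi}

For highest weight algebras the signs play no role. Passing from $(A,\eps)$ to $(A^{\op},-\eps)$ exchanges $S$ and $S'$; we refer to this as \emph{symmetry}.

We compare Definition~\ref{def:strat} with the usual one. A \emph{flag} of $M$ is a chain of submodules which contains $0$ and $M$, is closed under unions and intersections, and meets each $M_d$ in only finitely many different subspaces. Its \emph{sections} are the quotients of consecutive members. A flag becomes a finite filtration modulo $M_{>d}$. The standard filtrations in \cite{HNS} are flags in this sense. The next lemma is a familiar orthogonality statement, compare \cite{BS} and \cite{Maz}. Proposition~\ref{prop:flags} proves its converse in finite type.

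\begin{lem}\label{lem:flags}
Suppose that each $\Omega(i)$ has a flag whose sections are direct sums of modules $S(l)\sh k$ with $\rho(l)\geq\rho(i)$. Then $A$ is $\eps$-stratified.
\end{lem}
\begin{proof}
The group $\Tor_1(S'(j),S(i))$ embeds in both $S'(j)\otimes_A\Omega(i)$ and $\Omega'(j)\otimes_AS(i)$. Since $\Omega(i)$ is generated in weights $\geq\rho(i)$, the first space vanishes unless $\rho(j)\geq\rho(i)$. Since $\Omega'(j)$ is generated in weights $\not<\rho(j)$, the second vanishes if $\rho(j)>\rho(i)$. If $\rho(i)=\rho(j)=\nu$, then one of $\Omega(i)$, $\Omega'(j)$ is generated in weights $\not\leq\nu$, and the corresponding space vanishes. This settles $n=1$.

For $n\geq2$ we have $\Tor_n(S'(j),S(i))\cong\Tor_{n-1}(S'(j),\Omega(i))$. In degree $d$ this depends only on $\Omega(i)/\Omega(i)_{>d}$, so it vanishes by the flag and induction on $n$.
\end{proof}

For the rest of this section $A$ is $\eps$-stratified. The following sets record the weights needed to build a module from the $S(l)$ up to a given degree.

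\begin{defi}
For a left module $M$ let $\Gamma_d(M)$ be the set of weights $\rho(i_r)$, where $r\geq0$ and $i_0,\dots,i_r\in I$ satisfy
\[
e_{i_0}M_{d_0}\neq0,\qquad e_{i_s}S(i_{s-1})_{d_s}\neq0\quad(1\leq s\leq r)
\]
for some $d_0\geq0$ and $d_1,\dots,d_r\geq1$ with $d_0+\dots+d_r\leq d$. We call $M$ \emph{admissible} if every $\Gamma_d(M)$ satisfies the ascending chain condition.
\end{defi}

\begin{ex}\label{ex:adm}
Each element of $\Gamma_d(M)$ is bounded above by a weight of $M$. Thus every $L(i)$ is admissible if $\Lambda$ satisfies condition (a) of Theorem~\ref{main}. If $M$ and all $S(l)$ have finite dimensional graded pieces, then each $\Gamma_d(M)$ is finite, and $M$ is admissible for any $\Lambda$.
\end{ex}

For a right module $N$ and a left module $M$ define
\[
c^\nu_{n,d}=\sum_{\rho(l)=\nu}\ \sum_{\substack{a+b=n\\p+q=d}}\beta_{a,p}(N,S(l))\,\beta_{b,q}(S'(l),M),\qquad c_{n,d}=\sum_{\nu\in\Lambda}c^\nu_{n,d}.
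\]

\begin{thm}\label{betti}
If $M$ is admissible, then $\beta_{n,d}(N,M)\leq c_{n,d}$. Equality holds whenever $c_{n-1,d}=c_{n+1,d}=0$.
\end{thm}

We prepare the proof with three lemmas. For $U\subseteq\Lambda$ write $e_UM=\bigoplus_{\rho(i)\in U}e_iM$ and $A_U=e_UAe_U$. Let $\cB_U(N,M)$ be the normalized bar complex with terms
\[
Ne_U\otimes(e_UA_+e_U)^{\otimes n}\otimes e_UM .
\]
It computes $\Tor^{A_U}(Ne_U,e_UM)$ and is a subcomplex of $\cB(N,M)=\cB_\Lambda(N,M)$. It is exact in each variable and commutes with direct sums and shifts.

\begin{lem}\label{lem:devissage}
Let $F$ be an exact functor from left modules to complexes of non-negatively graded vector spaces which commutes with direct sums and with $\sh1$. If $F(S(l))$ is acyclic whenever $\rho(l)\in\Gamma_d(M)$, then $F(M)_d$ is acyclic.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d<0$ being empty. Filter $M$ by degree. Since $F(M_{>d})_d=0$, it suffices to show that $F(L(i))_{d-k}$ is acyclic whenever $e_iM_k\neq0$ and $k\leq d$. Consider the exact sequence
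\[
0\to R\sh1\to S(i)\to L(i)\to0 .
\]
By definition $\rho(i)\in\Gamma_d(M)$ and $\Gamma_{d-k-1}(R)\subseteq\Gamma_d(M)$. So $F(S(i))$ is acyclic by assumption, and $F(R)_{d-k-1}$ is acyclic by induction.
\end{proof}

We say that a projective module is \emph{supported on $U$} if it is a direct sum of shifts of modules $P(m)$, or $P'(m)$, with $\rho(m)\in U$. We use the same words for complexes.

\begin{lem}\label{lem:triangular}
Let $l\in I$ and $\nu=\rho(l)$.
\begin{enumerate}
\item If $\nu\notin\Gamma_d(M)$, then $\Tor_n(S'(l),M)_d=0$ for all $n$.
\item The minimal resolutions of $S(l)$ and $S'(l)$ are supported on $\{\mu\mid\mu\geq\nu\}$.
\item The minimal resolution of $\Omega(l)$ if $\eps(\nu)=+$, and that of $\Omega'(l)$ if $\eps(\nu)=-$, is supported on $\{\mu\mid\mu>\nu\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma~\ref{lem:devissage} to $\cB(S'(l),-)$. It follows that $\Tor_*(S'(l),M)=0$ if $M$ has no weight $\geq\nu$. By symmetry, $\Tor_*(N,S(l))=0$ if $N$ has no weight $\geq\nu$. Taking simple modules gives (2).

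For (3) assume $\eps(\nu)=+$, and let $\rho(m)=\nu$. The kernel of $S'(m)\to L'(m)$ has weights $<\nu$. Hence $\Tor_n(L'(m),S(l))\cong\Tor_n(S'(m),S(l))=0$ for $n>0$.
\end{proof}

\begin{lem}\label{lem:truncate}
If $M$ or $N$ has a projective resolution supported on $U$, then the inclusion $\cB_U(N,M)\subseteq\cB(N,M)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
If $M=P(m)$ with $\rho(m)\in U$, both complexes resolve $Ne_m$. In general, insert the resolution of $M$ and compare the two first quadrant double complexes. The case of $N$ is symmetric.
\end{proof}

\subsection{Removing a minimal weight}
We now compute the contribution of one stratum to the bar complex.

\begin{prop}\label{prop:layer}
Let $U$ be an upper set of $\Lambda$ with a minimal element $\nu$. Put $U^\circ=U\setminus\{\nu\}$ and $G=\cB_U/\cB_{U^\circ}$. Then
\[
\dim H_n(G(N,M))_d\leq c^\nu_{n,d},
\]
with equality if $c^\nu_{n-1,d}=c^\nu_{n+1,d}=0$.
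\end{prop}
\begin{proof}
By symmetry we may assume $\eps(\nu)=+$. The complex $G(N,M)$ depends exactly on the $A_U$-module $e_UM$. The minimal $A_U$-resolution of $e_UM$ has terms
\[
\bigoplus_{\rho(m)\in U}e_UP(m)\otimes_\kk\Tor_b^{A_U}(L'(m),e_UM).
\]
Inserting it gives a first quadrant spectral sequence converging to $H_*(G(N,M))$, with
\[
E^1_{a,b}=\bigoplus_{\rho(m)\in U}H_a(G(N,P(m)))\otimes_\kk\Tor_b^{A_U}(L'(m),e_UM).
\]
If $\rho(m)\in U^\circ$, then $G(N,P(m))$ is acyclic by Lemma~\ref{lem:truncate}, applied to $U$ and to $U^\circ$.

Let $\rho(m)=\nu$. By Lemma~\ref{lem:triangular}(3) the module $\Omega(m)$ has a resolution supported on $U^\circ$, so $G(N,\Omega(m))$ is acyclic for the same reason. Moreover $e_{U^\circ}S(m)=0$, because $\nu$ is minimal in $U$. Lemmas~\ref{lem:triangular}(2) and~\ref{lem:truncate} now give
\[
H_a(G(N,P(m)))\cong H_a(\cB_U(N,S(m)))\cong\Tor^A_a(N,S(m)).
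\]
Since $S'(m)$ is proper, we have $S'(m)e_U=L'(m)$. The same two lemmas give
\[
\Tor_b^{A_U}(L'(m),e_UM)\cong H_b(\cB_U(S'(m),M))\cong\Tor_b^A(S'(m),M).
\]
Thus $E^1$ has dimension $c^\nu_{n,d}$ in total degree $n$ and internal degree $d$, and both claims follow.
\end{proof}

\subsection{Transfinite induction}
It remains to assemble the strata. This is the only place where a chain condition is used.

\begin{proof}[Proof of Theorem~\ref{betti}]
Fix $d$ and put $\Gamma=\Gamma_d(M)$. We first claim the following.
\begin{itemize}
\item[$(*)$] If $U\subseteq U'$ are upper sets with $U\cap\Gamma=U'\cap\Gamma$, then $\cB_U(N,M)_d\subseteq\cB_{U'}(N,M)_d$ is a quasi-isomorphism.
\end{itemize}
Indeed, let $F=\cB_{U'}(N,-)/\cB_U(N,-)$ and $\rho(l)\in\Gamma$. If $\rho(l)\in U$, then $F(S(l))$ is acyclic by Lemmas~\ref{lem:triangular}(2) and~\ref{lem:truncate}. Otherwise $\rho(l)\notin U'$, so $e_{U'}S(l)=0$ and $F(S(l))=0$. Hence Lemma~\ref{lem:devissage} proves $(*)$.

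By the ascending chain condition we can enumerate $\Gamma$ as $(\nu_\alpha)_{\alpha<\kappa}$, for an ordinal $\kappa$, so that each $\nu_\alpha$ is maximal among the elements not listed before it. Let $U_\alpha$ be the upper set generated by the $\nu_\gamma$ with $\gamma<\alpha$. Then $U_\alpha\cap\Gamma=\{\nu_\gamma\mid\gamma<\alpha\}$, and $\nu_\alpha$ is minimal in $U_{\alpha+1}$.

The complexes $X_\alpha=\cB_{U_\alpha}(N,M)_d$ form an ascending chain with $X_0=0$ which is continuous at limit ordinals. By $(*)$, the complex $X_\kappa$ computes $\Tor_*(N,M)_d$. Applying $(*)$ to $U_\alpha\subseteq U_{\alpha+1}\setminus\{\nu_\alpha\}$ and then Proposition~\ref{prop:layer}, we obtain
\begin{equation}\label{eq:step}
\dim H_n(X_{\alpha+1}/X_\alpha)\leq c^{\nu_\alpha}_{n,d}.
\end{equation}
For $\gamma\leq\kappa$, the images of the $H_n(X_\alpha)$ with $\alpha\leq\gamma$ form a continuous ascending filtration of $H_n(X_\gamma)$. Its successive quotients are subquotients of the $H_n(X_{\alpha+1}/X_\alpha)$. Therefore $\dim H_n(X_\gamma)\leq c_{n,d}$, and the case $\gamma=\kappa$ is the asserted inequality.

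Suppose that $c_{n-1,d}=c_{n+1,d}=0$. Then \eqref{eq:step} is an equality, and both $H_{n-1}(X_\alpha)$ and $H_{n+1}(X_{\alpha+1}/X_\alpha)$ vanish. So all the sequences
\[
0\to H_n(X_\alpha)\to H_n(X_{\alpha+1})\to H_n(X_{\alpha+1}/X_\alpha)\to0
\]
are exact, and $\beta_{n,d}(N,M)=\sum_{\nu\in\Gamma}c^\nu_{n,d}$. The terms $c^\nu_{n,d}$ with $\nu\notin\Gamma$ vanish by Lemma~\ref{lem:triangular}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
The module $L(i)$ is admissible by Example~\ref{ex:adm}. Suppose that $\beta_{n,d}(L'(j),L(i))\neq0$. By Theorem~\ref{betti} there are $l$ and decompositions $n=a+b$, $d=p+q$ with $\beta_{a,p}(L'(j),S(l))\neq0$ and $\beta_{b,q}(S'(l),L(i))\neq0$. Hence
\[
d-n=(p-a)+(q-b)\leq\reg S(l)+\reg S'(l).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:ext}
If $A$ is standard Koszul and all $L(i)$ are admissible, then $A$ is Koszul, and
\[
\beta_{n,n}(L'(j),L(i))=\sum_{l\in I}\sum_{a+b=n}\beta_{a,a}(L'(j),S(l))\,\beta_{b,b}(S'(l),L(i)).
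\]
\end{cor}
\begin{proof}
For $N=L'(j)$ and $M=L(i)$ we have $c_{n,d}=0$ unless $n=d$. Apply Theorem~\ref{betti}.
\end{proof}

With Example~\ref{ex:adm}, this proves (a)$\Rightarrow$(b) and the last assertion of Theorem~\ref{main}. We also deduce that in finite type Definition~\ref{def:strat} agrees with the definition by flags. In particular, the projective modules of the algebra $E$ in Theorem~\ref{dual} have flags.

\begin{prop}\label{prop:flags}
If $A$ is of finite type, then each $\Omega(i)$ has a flag as in Lemma~\textup{\ref{lem:flags}}.
\end{prop}
\begin{proof}
Refine $\leq$ to a total order $\preceq$. The submodules $Ae_UAe_i$, with $U$ an upper set for $\preceq$, form a flag of $P(i)$, since only finitely many weights occur up to any given degree. Its sections are the nonzero modules among
\[
Q=Ae_{\succeq\nu}Ae_i/Ae_{\succ\nu}Ae_i,\qquad\nu\in\Lambda.
\]
Such a module is generated in weight $\nu$ and has no weight $\succ\nu$. Below, $l$ runs over $\rho^{-1}(\nu)$, and we use Lemma~\ref{lem:triangular} to locate generators of $\Omega(l)$ and $\Omega'(l)$.

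If $\eps(\nu)=+$, then $\Omega'(l)=e_lA_+e_{\succeq\nu}A$, so $e_l(Q/A_+Q)=S'(l)e_i$. As $\Omega(l)$ is generated in weights $>\nu$, the module $Q$ is a quotient of $\bigoplus_lS(l)\otimes_\kk S'(l)e_i$.

If $\eps(\nu)=-$, then $\Omega'(l)=e_lAe_{\succ\nu}A$, so $e_lQ=S'(l)e_i$. Refine the flag by the submodules $Q^k$ generated by the vectors of weight $\nu$ and degree $\geq k$. As $\Omega(l)$ is generated in positive degrees and weights $\geq\nu$, the module $Q^k/Q^{k+1}$ is a quotient of $\bigoplus_lS(l)\otimes_\kk S'(l)_ke_i$.

The module $P(i)$ is admissible. Theorem~\ref{betti} for $N=P'(j)$ and $M=P(i)$ gives the equality of finite numbers
\[
\dim e_jA_de_i=\sum_{l\in I}\dim\big(e_jS(l)\otimes_\kk S'(l)e_i\big)_d .
\]
So all these surjections are isomorphisms. The top section is $S(i)$, and $S'(l)e_i\neq0$ forces $\rho(l)\geq\rho(i)$.
\end{proof}

\subsection{The Koszul dual}
Let $A$ be Koszul of finite type. Then $A=T(V)/(R)$ with $V=A_1$ and $R\subseteq V\otimes V$, the tensor algebra being taken over $A_0$. In this subsection $X^*$ denotes the componentwise dual of a graded $A_0$-module or bimodule, with degrees and idempotents left in place. For example, $e_jV^*e_i=(e_jVe_i)^*$. The Koszul dual is $E=T(V^*)/(R^\perp)$. Up to passing to the opposite algebra, it is the Yoneda algebra of the simple modules.

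For a quotient $Y$ of $Ee_i$, the Koszul complex $C(Y)$ has terms $A\otimes Y_n^*$. Its differential is induced by the dual $Y_n^*\to V\otimes Y_{n-1}^*$ of the action. It is a linear complex of projective $A$-modules. Similarly, a quotient $Y'$ of $e_jE$ gives a complex $C(Y')$ of right modules.

We use the following standard facts, see \cite[Section~2]{BGS} and \cite[Chapter~2]{PP}, and \cite{MOS} for infinitely many idempotents. Their proofs take place in the spaces $e_j(A_+^{\otimes n})_de_i$, which are finite dimensional here.
\begin{enumerate}[label=(K\arabic*)]
\item The algebra $E$ is Koszul of finite type, with Koszul dual $A$.
\item The two-sided Koszul complex $N\otimes E^*\otimes M$, with $E_n^*$ in homological degree $n$, computes $\Tor^A(N,M)$.
\item If $X\subseteq Ve_i$ is an $A_0$-submodule and $P(i)/AX$ has a linear resolution, then this resolution is $C(Ee_i/EX^\perp)$.
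\end{enumerate}
In internal degree $d$, the complex $C(Y')\otimes_AC(Y)$ is the sum of the spaces $Y_a'^*\otimes A_r\otimes Y_b^*$ with $a+r+b=d$, placed in homological degree $a+b$. Its dual is the two-sided Koszul complex $Y'\otimes A^*\otimes Y$ of $E$, in which the homological degree is $r$. By (K1) and (K2),
\begin{equation}\label{eq:swap}
\big(H_n(C(Y')\otimes_AC(Y))_d\big)^*\cong\Tor^E_{d-n}(Y',Y)_d .
\end{equation}
Taking $Y'$ simple gives
\begin{equation}\label{eq:swap2}
\big(e_mH_n(C(Y))_d\big)^*\cong\Tor^E_{d-n}(L'(m),Y)_d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dual}]
By Corollary~\ref{cor:ext}, $A$ is Koszul under either hypothesis. Let $T(i)$ and $T'(i)$ be the analogues of $S(i)$ and $S'(i)$ for $E$, $\Lambda^{\op}$ and $-\eps$. All inequalities below refer to the order of $\Lambda$. Write $\nu=\rho(i)$.

Suppose that $A$ is standard Koszul. Then $\Omega(i)$ is generated by $X=\Omega(i)_1$. By (K3), the minimal resolution of $S(i)$ is $C(Y)$ with $Y=Ee_i/EX^\perp$.

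If $\eps(\nu)=+$, then $X$ is the part of $Ve_i$ of weights $\not\leq\nu$. So $X^\perp$ has weights $\leq\nu$ and maps to zero in $T(i)$. On the other hand, the weights of $Y$ in positive degrees are $>\nu$ by Lemma~\ref{lem:triangular}, so $Y$ is a quotient of $T(i)$. Hence $Y=T(i)$. If $\eps(\nu)=-$, then $X^\perp$ has weights $<\nu$ and $Y$ has weights $\geq\nu$, and again $Y=T(i)$.

Thus $C(T(i))$ resolves $S(i)$. By symmetry, $C(T'(j))$ resolves $S'(j)$. Now \eqref{eq:swap} shows that $\Tor^E_*(T'(j),T(i))$ lives in internal degree $0$, hence in homological degree $0$. So $E$ is $(-\eps)$-stratified. By \eqref{eq:swap2} and its right-hand version, $T(i)$ and $T'(j)$ have linear resolutions. If $A$ is a highest weight algebra, the argument applies with both signs and gives the same $Y$. So the standard and proper standard modules of $E$ coincide.

Conversely, suppose that $E$ is $(-\eps)$-stratified. Put $C=C(T(i))$, and let $Q$ be the minimal resolution of $S(i)$. Lemma~\ref{lem:triangular} for $E$ and \eqref{eq:swap2} show that $H_*(C)$ has weights $\leq\nu$.

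If $\eps(\nu)=+$, take $U=\{\mu\mid\mu>\nu\}$. Both $e_UC$ and $e_UQ$ are exact, and both $C_{\geq1}$ and $Q_{\geq1}$ are supported on $U$. So $e_UC_{\geq1}$ and $e_UQ_{\geq1}$ are minimal projective resolutions of the $A_U$-module $e_UP(i)$.

If $\eps(\nu)=-$, take $U=\{\mu\mid\mu\geq\nu\}$. Both $C$ and $Q$ are supported on $U$. By Lemma~\ref{lem:triangular}(3) for $E$ and \eqref{eq:swap2}, the weight $\nu$ part of $H_*(C)$ is $L(i)$, in homological degree $0$. So $e_UC$ and $e_UQ$ are minimal projective resolutions of the $A_U$-module $L(i)$.

In both cases uniqueness of minimal resolutions shows that $Q_n$ is generated in degree $n$. The same holds for $S'(i)$ by symmetry.
\end{proof}

\section{Definition of the extended zigzag algebras}\label{sec:def}

Our infinite examples are obtained by adjoining a largest weight. This is a split case of the usual inductive construction of quasi-hereditary algebras, see \cite{PS}.

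\begin{defi}
Let $B$ be an algebra as above with a duality $*$, and let $W$ be a left $B$-module living in positive degrees. Put $\hW=\kk e_\omega\oplus W$, where $\omega$ is a new vertex, $e_\omega$ has degree $0$ and $Be_\omega=0$. Let $\hW'=\{y^*\mid y\in\hW\}$ be a copy of $\hW$ with right action $y^*b=(b^*y)^*$. Define
\[
B[W]=B\oplus(\hW\otimes_\kk\hW').
\]
The subalgebra $B$ acts on the second summand from both sides, and
\[
(x\otimes y^*)(\tilde x\otimes\tilde y^*)=\pi(y)\pi(\tilde x)\,x\otimes\tilde y^*,
\]
where $\pi\colon\hW\to\kk$ is the coefficient of $e_\omega$.
\end{defi}

The product is associative because $\pi(B\hW)=0$, and $*$ extends to a duality of $B[W]$. We identify $e_\omega$, $w$ and $w^*$ with $e_\omega\otimes e_\omega^*$, $w\otimes e_\omega^*$ and $e_\omega\otimes w^*$. Then $P(\omega)=\hW$, and for $i\neq\omega$ there is an exact sequence
\begin{equation}\label{eq:extension}
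0\to P(\omega)\otimes_\kk e_iW\to P(i)\to Be_i\to0 .
\end{equation}
We give $\omega$ a new weight larger than all others. Then $\Delta(\omega)=\bD(\omega)=P(\omega)$, and the remaining standard and proper standard modules are those of $B$.

The \emph{zigzag algebra} $Z$ of the half-line has vertices $n\geq0$. Its basis consists of the idempotents $e_n$, elements $x_{m,n}\in e_mZ_1e_n$ for $|m-n|=1$, and elements $z_n\in e_nZ_2e_n$. We have $x_{m,n}x_{n,m}=z_m$, and all other products of basis elements of positive degree vanish. The duality is given by $x_{m,n}^*=x_{n,m}$.

\begin{defi}
In the following modules, basis elements of positive degree act by zero unless stated otherwise.
\begin{enumerate}
\item Let $W^\uparrow$ have basis $u_n\in e_nW^\uparrow_1$ and $v_n\in e_nW^\uparrow_2$ for $n\geq0$, with $x_{m,n}u_n=v_m$. Put $A^\uparrow=Z[W^\uparrow]$, with the order $0<1<2<\dots<\omega$.
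\item Let $W^\downarrow$ have basis $u\in e_1W^\downarrow_1$ and $v\in e_0W^\downarrow_2$, with $x_{0,1}u=v$. Put $A^\downarrow=(Z/\kk z_0)[W^\downarrow]$, with the order $\omega>0>1>2>\cdots$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:hw}
Both $A^\uparrow$ and $A^\downarrow$ are highest weight algebras with duality. Their indecomposable projectives have finite standard flags, and all spaces $e_jAe_i$ are finite dimensional. The indecomposable projectives of $A^\downarrow$ are finite dimensional.
\end{lem}
\begin{proof}
For $Z$ with the ascending order, the kernel of $Ze_n\to\Delta(n)$ has basis $x_{n+1,n},z_n$ and is isomorphic to $\Delta(n+1)\sh1$. For $Z/\kk z_0$ with the descending order, the kernel is zero if $n=0$. Otherwise it has basis $x_{n-1,n},z_n$ and is isomorphic to $\Delta(n-1)\sh1$. In both cases $\Delta(n)=\bD(n)$. Now use \eqref{eq:extension} and Lemma~\ref{lem:flags}.
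\end{proof}

\section{Koszulity of the extended zigzag algebras}\label{sec:ex}

We show that $A^\uparrow$ and $A^\downarrow$ separate Koszulity from standard Koszulity in opposite directions.

\subsection{The ascending order}

\begin{thm}\label{thm:up}
The algebra $A^\uparrow$ is standard Koszul, and the linear resolutions of its standard modules have finitely generated terms. It is not Koszul: we have $\beta_{2,3}(L'(\omega),L(\omega))=2$.
\end{thm}
\begin{proof}
Write $A=A^\uparrow$. As a vector space,
\[
P(n)=Ze_n\oplus(\hW\otimes_\kk u_n^*)\oplus(\hW\otimes_\kk v_n^*).
\]
We have $u_{n+1}^*x_{n+1,n}=v_n^*$ and $v_{n+1}^*x_{n+1,n}=0$. So right multiplication by $x_{n+1,n}$ is a map $P(n+1)\sh1\to P(n)$ with image
\[
D_n=\kk x_{n+1,n}\oplus\kk z_n\oplus(\hW\otimes_\kk v_n^*)
\]
and kernel $D_{n+1}\sh1$. Moreover $\Omega(n)=D_n\oplus Au_n^*$ with $Au_n^*\cong P(\omega)\sh1$. This gives the linear resolution
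\[
\cdots\to P(n+3)\sh3\to P(n+2)\sh2\to P(n+1)\sh1\oplus P(\omega)\sh1\to P(n)
\]
of $\Delta(n)$. The module $\Delta(\omega)$ is projective, and the duality takes care of the right modules. Thus $A$ is standard Koszul.

The radical $W^\uparrow$ of $P(\omega)$ has projective cover $\bigoplus_nP(n)\sh1$, with generators $g_n\mapsto u_n$. The kernel $K$ starts in degree $2$, where it is spanned by the elements
\[
u_n^*g_n\quad(n\geq0),\qquad x_{m,m-1}g_{m-1}-x_{m,m+1}g_{m+1}\quad(m\geq1).
\]
The space $e_\omega K_3$ has basis $y_n=v_n^*g_n$, $n\geq0$. Since $e_\omega A_1$ is spanned by the $u_m^*$, the subspace $e_\omega A_1K_2$ is spanned by the differences $y_{m-1}-y_{m+1}$. It has codimension two, so $K$ needs two generators of weight $\omega$ in degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (a)$\Rightarrow$(b) and the last assertion follow from Corollary~\ref{cor:ext} and Example~\ref{ex:adm}, and (b)$\Rightarrow$(c) is clear. If (a) fails, then $\Lambda$ contains a copy of the poset of $A^\uparrow$. Take the direct sum of $A^\uparrow$ with one copy of $\kk$ for each remaining weight. By Lemma~\ref{lem:hw} and Theorem~\ref{thm:up}, this algebra violates (c).
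\end{proof}

\subsection{The descending order}

\begin{thm}\label{thm:down}
The upper finite and essentially finite highest weight algebra $A^\downarrow$ is Koszul but not standard Koszul.
\end{thm}
\begin{proof}
By \eqref{eq:extension} we have $\Omega(0)\cong P(\omega)\sh2$, so $\Delta(0)$ has no linear resolution.

The algebra is generated by arrows in both directions between $n$ and $n+1$, and between $\omega$ and $1$. Write a path as the sequence of vertices it visits. The following quadratic relations hold:
\begin{gather*}
(\omega,1,\omega)=(\omega,1,2)=(2,1,\omega)=(0,1,0)=0,\\
(n,n+1,n+2)=(n+2,n+1,n)=0\quad(n\geq0),\\
(n,n-1,n)=(n,n+1,n)\quad(n\geq1).
\end{gather*}
Order the finitely many paths of given length and source lexicographically, using the order of the weights. The leading term of the last relation is then $(n,n-1,n)$. The paths containing no leading term of a relation are the initial segments of
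\begin{gather*}
(\omega,1,0),\qquad(0,1,\omega,1,0),\qquad(1,\omega,1,0),\qquad(0,1),\\
(n,n-1),\qquad(n,n+1,n)\qquad(n\geq1).
\end{gather*}
They map bijectively onto the defining basis of $A^\downarrow$. So the relations present $A^\downarrow$, and these paths form a Poincar\'e--Birkhoff--Witt basis. A quadratic algebra with such a basis is Koszul, see \cite{Priddy} or \cite[Chapter~4]{PP}. The proof filters the bar complex in each degree and applies unchanged to a quiver with finitely many arrows at each vertex.
\end{proof}

\subsection{Finite dimensional examples}
We end with three examples concerning the remaining hypotheses. For quivers, $P(i)$ is spanned by the paths starting at $i$.

\begin{ex}\label{ex:sharp}
The bound in Theorem~\ref{reg} is sharp. Let $r,s\geq0$. Take the quiver with vertices $-r-2,\dots,s+2$, ordered by absolute value, and arrows $m\to m+1$. Set to zero the three paths from $-r-2$ to $0$, from $-1$ to $1$, and from $0$ to $s+2$. Then $\Delta(m)=P(m)$ for $m<0$ and $\Delta(m)=L(m)$ for $m\geq0$, and Lemma~\ref{lem:flags} applies.

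The module $L(0)$ has the resolution
\[
0\to P(s+2)\sh{s+2}\to P(1)\sh1\to P(0),
\]
and all other standard modules have linear resolutions. So $\max_l\reg\Delta(l)=s$, and symmetrically $\max_l\reg\Delta'(l)=r$. The second syzygy of $L(-r-2)$ is $L(0)\sh{r+2}$. Hence $\reg L(-r-2)=r+s$.
\end{ex}

\begin{ex}
Standard modules must be paired with proper ones. For $\kk[x]/(x^3)$ with one weight, $\Delta$ and $\Delta'$ are projective, but the algebra is not Koszul.

Linearity of all $\bD(i)$ and $\bD'(i)$ is not enough either. Let $B=\kk[x]/(x^2)$, with vertex $0$, and $A=B[B\sh1]$. By \eqref{eq:extension} and Lemma~\ref{lem:flags}, $A$ is $\eps$-stratified for every $\eps$. The radical of $P(0)$ is $Ax\oplus P(\omega)\sh1$, and right multiplication by $x$ on $P(0)$ has kernel $Ax$. So $\bD(0)=L(0)$ has a linear resolution, and $\bD(\omega)$ is projective. The duality gives the same for right modules. However, the radical of $P(\omega)$ is $\Delta(0)\sh1$, whose first syzygy is $P(\omega)\sh2\oplus P(\omega)\sh3$. Thus $A$ is not Koszul.
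\end{ex}

\begin{ex}
The stratification cannot be omitted. Take the quiver with arrows $a\to b_t\to c\to d_t\to f$ for $t=1,2$. Let both squares commute, and set the two paths $b_t\to c\to d_t$ to zero. Order the vertices by
\[
\{b_1,d_1\}<c<\{b_2,d_2\}<\{a,f\}.
\]
Standard and proper standard modules coincide. Those at $a$, $b_2$ and $f$ are projective. We have $\Delta(d_t)=P(d_t)/P(f)\sh1$ and $\Delta(c)=P(c)/P(d_2)\sh1$, and $\Delta(b_1)$ has the resolution
\[
0\to P(d_1)\sh2\to P(c)\sh1\to P(b_1).
\]
All these resolutions are linear. So are those of the right modules, by the anti-automorphism exchanging $a$ with $f$ and $b_t$ with $d_t$. But the minimal resolution of $L(a)$ is
\[
0\to P(f)\sh4\to P(c)\sh2\to P(b_1)\sh1\oplus P(b_2)\sh1\to P(a),
\]
which is not linear.
\end{ex}

\end{document}
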